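# Concentration of random realizations of degree sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniformly random realization of any graphical degree sequence is spectrally close to its mean. On $n$ vertices with maximum degree $\Delta$, the adjacency matrix lies within $O(\sqrt\Delta\log n)$ of its expectation in operator norm, with high probability. With minimum degree $\delta$, the normalized adjacency matrix lies within $O(\log n/\sqrt\delta)$ of its expectation. Nothing is assumed about the degrees. We also show that every linear statistic of the edges has at most 16 times the variance it would have if the edges were independent, and we give a tail bound for the number of edges in any set.

The main tool is an Efron–Stein inequality, valid for every degree sequence. It bounds the variance of a function by the effects of deleting one vertex and of deleting two.

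## 1. Introduction

Fix a graphical degree sequence $d$ and choose one of its labeled realizations uniformly at random. Much of the interest in the **realization graph**, which joins two realizations when they differ by a 2-switch, comes from this random graph. It is the standard null model for networks, and walking on the realization graph is the standard way to sample it. The basic question about the model is what a typical sample looks like.

For independent edges with arbitrary probabilities, Oliveira [19] and Chung and Radcliffe [11] gave a general answer: the adjacency matrix and the normalized Laplacian are close to their means in operator norm. This controls every eigenvalue and every cut at once. For exact degrees, the results we know of restrict the sequence. Regular graphs are well understood [12, 13, 21], as are sequences whose degrees are comparable and $o(\sqrt n)$ [7]. Dense sequences have been compared with an independent model [5, 6, 9]. That comparison works at the scale of large sets and does not reach the sparse parts of an irregular graph.

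We remove the restrictions. Write $X$ for the adjacency matrix of the random realization and $\mathsf D$ for the diagonal matrix of degrees.

**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Let $d$ be a graphical degree sequence on $n\ge2$ vertices, with maximum degree $\Delta$ and minimum degree $\delta$, and let $t\ge0$. With probability at least $1-e^{-t}$,*
$$\|X-\mathbb EX\|_{\rm op}\le C\sqrt\Delta\,(\log n+t).$$
*If $\delta\ge1$, then with probability at least $1-e^{-t}$,*
$$\|\mathsf D^{-1/2}(X-\mathbb EX)\mathsf D^{-1/2}\|_{\rm op}\le C(\log n+t)/\sqrt\delta .$$

### 1.1 What this paper continues

Baggett [3] proved that every realization graph is maximally Hamiltonian, and Hladík and Fink [17] independently found Hamilton paths. Fu, Qin and Wang [14] proved that the switch chain mixes rapidly in the bipartite case, and OpenAI [20] did so for all graphical sequences. These theorems concern moving among the realizations. Ours concern the realizations themselves, in the same generality.

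Baggett sorts realizations by the neighborhood of a **pivot** vertex, and shows that the neighborhoods which occur need not be the bases of a matroid. The same obstruction appears here. In his example $d=(3,2,2,2,1)$, the edges $21$ and $25$ have probabilities $5/6$ and $1/6$, and they occur together with probability $1/6$. So even edges at one vertex can be positively correlated, and the theory of negative dependence does not apply. The total correlation is bounded all the same. Put $p_e=\mathbb EX_e$.

**Theorem 1.2.** *Let $d$ be graphical on $n\ge2$ vertices.*

*(a) For all real coefficients $c_e$,*
$$\operatorname{Var}\Big(\sum_e c_eX_e\Big)\le16\sum_e c_e^2\,p_e(1-p_e).$$

*(b) Let $F$ be a set of vertex pairs, $U=\sum_{e\in F}X_e$ and $\mu=\mathbb EU$. For $t\ge\log n$ and an absolute constant $C$,*
$$\mathbb P\big(|U-\mu|>C(t^{3/2}\sqrt\mu+t^3)\big)\le e^{-t}.$$

Both theorems rest on one decomposition, whose simplest consequence is of independent interest. Write $G$ for the random realization.

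**Theorem 1.3.** *Let $f$, $\varphi_a$ and $\psi_{ab}$ be real functions of $G$, indexed by vertices and by unordered pairs. Suppose that for every pair $\{a,b\}$, the function $f-\varphi_a-\varphi_b-\psi_{ab}$ depends only on $G-a-b$. Then*
$$(\operatorname{Var}f)^{1/2}\le\Big(2\sum_a\operatorname{Var}\varphi_a\Big)^{1/2}+\Big(\sum_{\{a,b\}}\operatorname{Var}\psi_{ab}\Big)^{1/2}.$$

For any graph parameter $f$ one may take $\varphi_a=f(G)-f(G-a)$, with $-\psi_{ab}$ the corresponding second difference.

### 1.2 The shape of the argument

**How the proof works.** The mixing proofs in [14, 20] resample the edges at two vertices at a time. The resulting Poincaré inequality charges each vertex once for every partner, which can lose a factor $n$. We write a function as a sum of pieces indexed by pairs. We then show that the pieces at a vertex can be added up *before* they are squared, at the cost of a factor two. This replaces the sum over pairs by a sum over vertices and a second-order remainder.

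For Theorem 1.1 we apply this to the entries of a high power of $X-X'$, where $X'$ is an independent copy. An entry is a sum over walks. Deleting an interior vertex changes the sum very little. Deleting an endpoint destroys it, so endpoints need a separate argument, based on the law of the neighborhood of a pivot.

**Section by section.** Section 3 builds the decomposition, Section 4 treats the pivot, and Section 5 proves Theorem 1.2. Section 6 is a deterministic estimate on walks, and Section 7 assembles Theorem 1.1.

### 1.3 Earlier methods

Expanding the square of a generator is the method of Caputo [8], used in [14, 20]. Pairing such an expansion with the solution of a Poisson equation is familiar in convexity; see [4]. The argument of Section 4 is that of Alimohammadi, Anari, Shiragur and Vuong [1] for matchings, adapted to prescribed degrees. It goes back to Heilmann and Lieb [16]. Taking an odd power of a symmetrized matrix is a device of Huang and Tropp [18].

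## 2. Conventions

The vertex set is $V$, with $|V|=n$. The graphs $G$ and $G'$ are independent uniform realizations of $d$, with adjacency matrices $X$ and $X'$. For functions, $\langle f,g\rangle=\mathbb E[fg]$, the $L^2$ norm is $\|f\|$, and the $L^q$ norm is $\|f\|_q$. For vectors and matrices, $|\cdot|$ is the Euclidean norm of the entries. The letter $C$ denotes absolute constants.

If $f(G,G')=-f(G',G)$, then $f$ has mean zero, and tensorization of variance gives
$$\|f\|^2\le2\,\mathbb E\operatorname{Var}(f\mid G'). \tag{2.1}$$

For a pair $\theta=\{a,b\}$, let $E_\theta$ be conditional expectation given $G-a-b$, and put $R_\theta=I-E_\theta$. The graph $G-a-b$ determines how many neighbors each other vertex has in $\theta$. It therefore determines $X_{ab}$ too. Suppose $N$ vertices have exactly one neighbor in $\theta$. A fixed number of them are joined to $a$, and every choice of that many is allowed. So a class of realizations with the same $G-a-b$, which we call a **$\theta$-fiber**, is the vertex set of a Johnson graph on $N$ points.

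We quote two inequalities between quadratic forms. Both hold for every graphical $d$.

**C1 (triples).** *For a set $T$ of three vertices, $H_T=\sum_{\theta\subset T}R_\theta$ satisfies $H_T^2\succeq H_T$.*

**C2 (disjoint pairs).** *The sum of $R_\theta R_{\theta'}$ over all ordered $(\theta,\theta')$ with $\theta\cap\theta'=\emptyset$ is positive semidefinite.*

**C1** is proved in [20, Section 4] from the three-row inequality of [14, Theorem 5.1]. **C2** is proved in [20, Sections 5 and 6].

## 3. The pair decomposition

**Lemma 3.1.** *Let $f$ be a real function of $G$ with variance $s^2$. There are functions $h_\theta$ with $E_\theta h_\theta=0$ and $f-\mathbb Ef=\sum_\theta h_\theta$ such that, writing $h_a=\sum_{b\ne a}h_{ab}$,*
$$\sum_\theta\|h_\theta\|^2\le s^2,\qquad \sum_a\|h_a\|^2\le2s^2,\qquad \max_\theta\|h_\theta\|^2\le s^2/2 .$$

*Proof.* Put $H=\sum_\theta R_\theta$. A function in its kernel is constant on every $\theta$-fiber, for every $\theta$. Each 2-switch stays inside such a fiber, and the realization graph is connected [15]. So the kernel consists of the constants, and we can solve $Hz=f-\mathbb Ef$. Set $h_\theta=R_\theta z$.

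Expand $s^2=\alpha+\beta+\gamma$, where
$$\alpha=\sum_\theta\|h_\theta\|^2,\qquad \beta=\sum_{|\theta\cap\theta'|=1}\langle h_\theta,h_{\theta'}\rangle,\qquad \gamma=\sum_{\theta\cap\theta'=\emptyset}\langle h_\theta,h_{\theta'}\rangle,$$
and the last two sums are ordered. Two pairs sharing one vertex lie in exactly one triple. Hence $\beta=\sum_T\langle z,(H_T^2-H_T)z\rangle\ge0$ by **C1**. Also $\gamma\ge0$ by **C2**. It follows that $\alpha\le s^2$ and
$$\sum_a\|h_a\|^2=2\alpha+\beta\le2s^2 .$$

For the third bound, fix $\theta$. For $\theta'$ disjoint from $\theta$, define an involution $\tau_{\theta'}$ as follows. If the edges between $\theta$ and $\theta'$ form a perfect matching, it replaces them by the other matching, and otherwise it does nothing.

On a $\theta$-fiber, $\sum_{\theta'}(I-\tau_{\theta'})$ is the Laplacian of the Johnson graph. If the fiber has more than one member, the smallest positive eigenvalue of this Laplacian is $N\ge2$. Therefore $R_\theta\preceq\sum_{\theta'}(I-\tau_{\theta'})/2$.

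The involution $\tau_{\theta'}$ also preserves every $\theta'$-fiber, so the projection $(I-\tau_{\theta'})/2$ is at most $R_{\theta'}$. Evaluating at $z$ gives $\|h_\theta\|^2\le\sum_{\theta'\ne\theta}\|h_{\theta'}\|^2$. Thus $2\|h_\theta\|^2\le\alpha\le s^2$. $\blacksquare$

*Proof of Theorem 1.3.* Each $h_{ab}$ is orthogonal to the functions of $G-a-b$, so
$$s^2=\sum_{\{a,b\}}\langle h_{ab},f\rangle=\sum_a\langle h_a,\varphi_a\rangle+\sum_{\{a,b\}}\langle h_{ab},\psi_{ab}\rangle .$$
All the functions $h$ have mean zero, so we may center $\varphi_a$ and $\psi_{ab}$. Now apply Cauchy–Schwarz and Lemma 3.1. $\blacksquare$

## 4. The neighborhood of a pivot

**Why an arbitrary host.** In Section 7 we shall have conditioned on part of $G$. So the lemma is stated for subgraphs of any graph.

**Lemma 4.1.** *Let $\Gamma$ be a graph having a spanning subgraph with degree function $r$, let $u$ be a vertex, and give each edge at $u$ a positive weight. Choose such a subgraph with probability proportional to the product of the weights of its edges at $u$. Let $Y_x$ indicate the edge $ux$, and put $p_x=\mathbb EY_x$. Then for all real $c_x$,*
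$$\operatorname{Var}\Big(\sum_xc_xY_x\Big)\le4\sum_xc_x^2\,p_x(1-p_x).$$

*Proof.* Call a polynomial *stable* if it does not vanish when all its variables have positive real part. Differentiating a stable polynomial, or setting one of its variables to zero, gives a stable polynomial or zero [10].

*Step 1: a stable polynomial.* For $S\subseteq N_\Gamma(u)$, let $Z(S)$ count the spanning subgraphs of $\Gamma-u$ with degrees $r-\mathbf 1_S$. Then $P(y)=\sum_SZ(S)\prod_{x\in S}y_x$ is the coefficient of $\prod_{v\ne u}z_v^{r(v)}$ in
$$\prod_{vv'\in E(\Gamma-u)}(1+z_vz_{v'})\prod_{x\in N_\Gamma(u)}(1+z_xy_x).$$
This product is stable and $P\ne0$, so $P$ is stable. Its homogeneous parts of lowest and highest degree are limits of rescalings of $P$, so they are stable by Hurwitz's theorem. All degrees occurring in $P$ have the same parity, by the handshake lemma.

*Step 2: fixing the size.* Let $\Sigma=\{y\ne0:|\arg y|<\pi/4\}$, and take every $y_x\in\Sigma$. Write $P(\zeta y)=\zeta^{j}Q(\zeta^2)$, where $j$ is the lowest degree in $P$. By Step 1, the two extreme homogeneous parts of $P$ give nonzero coefficients of $Q$.

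Stability gives $Q(\zeta^2)\ne0$ whenever $|\arg\zeta|\le\pi/4$. So all roots of $Q$ have negative real part. By Gauss–Lucas the same is true of its nonzero derivatives, which therefore do not vanish at $0$. Thus no coefficient of $Q$ between the extreme ones vanishes.

In particular, the homogeneous part of $P$ of degree $r(u)$ has no zero with all variables in $\Sigma$. Scaling the variables by the weights preserves this property. It turns that part into a multiple $P^*$ of the generating polynomial of $(Y_x)$.

*Step 3: correlations.* Suppose $0<p_x<1$, and write $P^*=y_xP_1+P_0$. By Hurwitz's theorem, neither $P_0$ nor $P_1$ vanishes when the other variables lie in $\Sigma$. Their ratio avoids $-\Sigma$, since otherwise a choice of $y_x\in\Sigma$ would make $P^*$ vanish.

Choose signs $\sigma_v$ and substitute $y_v=e^{\sigma_v\zeta}$ for $v\ne x$. Then $\log(P_1/P_0)$ maps the strip $|\operatorname{Im}\zeta|<\pi/4$ holomorphically into the strip $|\operatorname{Im}|\le3\pi/4$, and it is real at $0$. By the Schwarz lemma, its derivative at $0$ has modulus at most $3$. That derivative equals
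$$\sum_{v\ne x}\sigma_v\frac{\operatorname{Cov}(Y_v,Y_x)}{p_x(1-p_x)}.$$
Hence $\sum_{v}|\operatorname{Cov}(Y_v,Y_x)|\le4p_x(1-p_x)$, with the term $v=x$ included. This also holds when $p_x\in\{0,1\}$. The lemma follows from $|c_vc_x|\le(c_v^2+c_x^2)/2$. $\blacksquare$

## 5. The edge statistics

*Proof of Theorem 1.2(a).* Let $f=\sum_ec_eX_e$ and $\varphi_a=\sum_bc_{ab}X_{ab}$. Then $f-\varphi_a-\varphi_b$ involves only $X_{ab}$ and the edges of $G-a-b$. So Theorem 1.3 applies with $\psi=0$, and gives $\operatorname{Var}f\le2\sum_a\operatorname{Var}\varphi_a$. Apply Lemma 4.1 at each vertex, and note that each edge is counted twice. $\blacksquare$

*Proof of Theorem 1.2(b).* Let $U_a$ count the edges of $G$ at $a$ that lie in $F$, and put $\mu_a=\mathbb EU_a$.

*Step 1: one vertex.* Let $\kappa(\lambda)=\log\mathbb Ee^{\lambda U_a}$. Lemma 4.1, with weight $e^\lambda$ on the pairs in $F$, gives $0\le\kappa''\le4\kappa'$. Hence $\kappa''(\lambda)\le4\mu_ae^{4|\lambda|}$, and $\kappa(\lambda)-\lambda\mu_a\le6\mu_a\lambda^2$ for $|\lambda|\le1/4$. When $\mu_a>0$, it follows that
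$$\mathbb P(|U_a-\mu_a|\ge x)\le2\exp\big(-\min\{x^2/(24\mu_a),\,x/8\}\big).$$

We may assume $\mu>0$. Let $M$ be the maximum of $(U_a-\mu_a)^2/(U_a+\mu_a)$ over the vertices with $\mu_a>0$. If this ratio is at least $y$, then $|U_a-\mu_a|\ge\max\{y,\sqrt{y\mu_a}\}$. So $\mathbb P(M\ge y)\le2ne^{-y/24}$, and $\|M\|_q\le C(q+\log n)$.

*Step 2: all vertices.* Use primes for the corresponding quantities in $G'$. Put
$$S=U-U',\qquad S_a=U_a-U_a',\qquad J=\Big(\sum_aS_a^2\Big)^{1/2}.$$
Let $k\ge3$ be odd. Conditionally on $G'$, apply Theorem 1.3 to $f=S^k$ with
$$\varphi_a=S^k-(S-S_a)^k,\qquad \psi_{ab}=f-\varphi_a-\varphi_b-(S-S_a-S_b)^k .$$
This is allowed, because $S-S_a-S_b$ is determined by $G-a-b$ and $G'$. The mean value theorem gives
$$|\varphi_a|\le k|S_a|(|S|+2J)^{k-1},\qquad|\psi_{ab}|\le k^2|S_aS_b|(|S|+2J)^{k-2}.$$
Write $x=\|S\|_{2k}$ and $y=\|J\|_{2k}$. By (2.1) and Hölder's inequality,
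$$x^{2k}\le8k^2y^2(x+2y)^{2k-2}+4k^4y^4(x+2y)^{2k-4}.$$
If $x>10ky$, the right side is at most $0.0804\,e^{0.4}x^{2k}<x^{2k}$. So $x\le10ky$.

*Step 3: closing the estimate.* Put $\nu=\|U-\mu\|_{2k}$, so that $\nu\le x$ by Jensen's inequality. We have $\sum_a(U_a-\mu_a)^2\le2M(U+\mu)$, and hence
$$y\le2\big(2\|M\|_{2k}(2\mu+\nu)\big)^{1/2}.$$
For $k\ge\log n$ this yields $\nu\le Ck^{3/2}(\mu+\nu)^{1/2}$, so $\nu\le C(k^{3/2}\sqrt\mu+k^3)$. Take $k$ to be the least odd integer that is at least $\max\{3,t\}$, and use Markov's inequality. $\blacksquare$

## 6. The walks through given vertices

This section is deterministic. Let $B$ be a real symmetric matrix indexed by $V$. The entry $(B^m)_{uv}$ is a sum over walks $u=x_0,x_1,\dots,x_m=v$. Call $x_1,\dots,x_{m-1}$ the **interior** of the walk, which may include further visits to $u$ or $v$.

Let $B^m[a]$ be the matrix obtained by keeping only the walks whose interior contains $a$. Let $B^m[a,b]$ keep those whose interior contains both $a$ and $b$. Fix an integer $k\ge3$ and a real $\Lambda\ge1$, and put
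$$\mathcal T(B)=\operatorname{tr}B^{2k}+n\Lambda^{2k-2},\qquad\varepsilon=e^{2k/\Lambda}-1 .$$

**Lemma 6.1.** *Suppose every row of $B$ has Euclidean norm at most one. Then:*

*(a) $\sum_a|B^k[a]|^2\le\varepsilon^2\mathcal T(B)$ and $\sum_a|B^{k-1}[a]|^2\le\varepsilon^2\Lambda^{-2}\mathcal T(B)$;*

*(b) $\sum_{\{a,b\}}|B^k[a,b]|^2\le\varepsilon^2\mathcal T(B)$;*

*(c) $\sum_a(B^k)_{aa}^2\le\operatorname{tr}B^{2k-2}\le\Lambda^{-2}\mathcal T(B)$.*

*Proof.* Let $e_a$ be the coordinate vector at $a$, and put $\lambda_a=\max\{\Lambda,|B^ke_a|^{1/(k-1)}\}$. By the spectral theorem and Hölder's inequality, the sequence $|B^ie_a|$ is log-convex in $i$. Since $|Be_a|\le1$, we obtain
$$|B^ie_a|\le\lambda_a^{i-1}\quad(1\le i\le k),\qquad\sum_a\lambda_a^{2k-2}\le\mathcal T(B). \tag{6.1}$$
Part (c) follows, because $|(B^k)_{aa}|\le|B^{k-1}e_a|\le\lambda_a^{k-1}/\Lambda$.

The walks of length $m$ whose interior avoids a set $S$ sum to $B(QB)^{m-1}$, where $Q=I-\sum_{c\in S}e_ce_c^{\sf T}$. Expanding this product gives the terms
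$$(-1)^j\,(B^{i_0}e_{c_1})\prod_{l=1}^{j-1}(B^{i_l})_{c_lc_{l+1}}\;(B^{i_j}e_{c_j})^{\sf T}. \tag{6.2}$$
Here $i_0+\dots+i_j=m$, every $i_l\ge1$, and every $c_l\in S$. The term with $j=0$ is $B^m$. There are $\binom{m-1}j$ choices of the exponents.

(a) Up to sign, $B^m[a]$ is the sum of the terms with $j\ge1$ and $S=\{a\}$. For $m\le k$, each has norm at most $\lambda_a^{m-1-j}$ by (6.1). So
$$|B^m[a]|\le\lambda_a^{m-1}\big((1+1/\lambda_a)^{m-1}-1\big)\le\varepsilon\lambda_a^{m-1}.$$
Square and sum over $a$, with $m=k$ and with $m=k-1$.

(b) By inclusion and exclusion, $B^k[a,b]$ is the sum of the terms with $S=\{a,b\}$ in which both letters occur. Order $V$ so that $\lambda$ is non-increasing. Fix $a$, and let $b$ range over the later vertices.

Fix also the exponents and the pattern of the two letters. Some middle factor of (6.2) is then $(B^{i_l})_{ab}$. Its $\ell^2$ norm as a function of $b$ is at most $|B^{i_l}e_a|\le\lambda_a^{i_l-1}$. Bound the other factors by (6.1), using $\lambda_b\le\lambda_a$. Minkowski's inequality gives
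$$\Big(\sum_{b\text{ later than }a}|B^k[a,b]|^2\Big)^{1/2}\le\sum_{j\ge2}\binom{k-1}j2^j\lambda_a^{k-1-j}\le\varepsilon\lambda_a^{k-1}.$$
Square and sum over $a$. $\blacksquare$

## 7. The assembly

We prove a weighted statement that contains both halves of Theorem 1.1.

**Theorem 7.1.** *There is an absolute constant $K$ with the following property. Let $d$ be graphical, let $w_{uv}=w_{vu}$ be real weights, and let $\rho>0$. Suppose that $\sum_vw_{uv}^2X_{uv}\le\rho^2$ for every vertex $u$ and every realization. Put $W_{uv}=w_{uv}(X_{uv}-p_{uv})$. Then for every odd $k\ge3$,*
$$\mathbb E\operatorname{tr}W^{2k}\le n\,(\sqrt2\,Kk\rho)^{2k}.$$

### 7.1 The reduction

Scale the weights so that $\rho^2=1/2$, and put $D_{uv}=w_{uv}(X_{uv}-X'_{uv})$. Every row of $D$ has norm at most one. For a large constant $K$, to be chosen, set
$$\Lambda=Kk,\qquad q=\frac1{Kk^2},\qquad\mathcal T=\mathbb E\,\mathcal T(D).$$
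Then $\varepsilon=e^{2/K}-1$, and we may assume $\varepsilon\le1$ and $q\le1/2$.

We shall prove
$$\mathbb E\operatorname{tr}D^{2k}\le\mathcal T/2 . \tag{7.1}$$
This says that $\mathbb E\operatorname{tr}D^{2k}\le n\Lambda^{2k-2}$. Since $W=\mathbb E[D\mid G]$, the theorem then follows by Jensen's inequality.

For $A\subseteq V$, let $D_A$ be $D$ with the rows and columns of $A$ replaced by zeros. This operation increases neither row norms nor singular values. So Lemma 6.1 applies to $D_A$, and $\mathcal T(D_A)\le\mathcal T(D)$.

For an ordered pair $u\ne v$, put
$$f=(D^k)_{uv},\qquad s_{uv}^2=\mathbb E\operatorname{Var}(f\mid G'),\qquad s^2=\sum_{u\ne v}s_{uv}^2 .$$
Since $k$ is odd, (2.1) applies to each such $f$. Lemma 6.1(c) handles the diagonal entries, and we get
$$\mathbb E\operatorname{tr}D^{2k}\le2s^2+\mathcal T/K^2 . \tag{7.2}$$

For each value of $G'$, apply Lemma 3.1 to $f(\cdot,G')$. This gives functions $h_\theta$ of $(G,G')$. They depend on $\{u,v\}$, although the notation omits this. After averaging over $G'$, the three bounds of Lemma 3.1 hold with $s_{uv}$ in place of $s$. Put
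$$g_u=h_u-h_{uv},\qquad g_v=h_v-h_{uv}.$$
Both have norm at most $3s_{uv}$. Then
$$s_{uv}^2=\langle h_{uv},f\rangle+\sum_{\theta\cap\{u,v\}=\emptyset}\langle h_\theta,f\rangle+\langle g_u,f\rangle+\langle g_v,f\rangle . \tag{7.3}$$

We sum (7.3) over $(u,v)$ and bound the terms in turn. In each case Cauchy–Schwarz is applied to all the indices together.

### 7.2 Pairs containing both endpoints or neither

**Both endpoints.** The function $h_{uv}$ has mean zero given $G'$. The third bound of Lemma 3.1 therefore gives $\langle h_{uv},f\rangle\le s_{uv}^2/\sqrt2$. These terms total at most $s^2/\sqrt2$.

**Neither endpoint.** Abbreviate $f[a]=(D^k[a])_{uv}$ and $f[a,b]=(D^k[a,b])_{uv}$. For $a,b\notin\{u,v\}$, the function $f-f[a]-f[b]+f[a,b]$ is the sum over walks avoiding $a$ and $b$. It is orthogonal to $h_{ab}$. So the second term of (7.3) equals
$$\sum_{a}\langle h_a-h_{au}-h_{av},f[a]\rangle-\sum_{\{a,b\}}\langle h_{ab},f[a,b]\rangle,$$
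where $a$ and $b$ range outside $\{u,v\}$. Lemma 3.1 gives $\sum_a\|h_a-h_{au}-h_{av}\|^2\le9s_{uv}^2$. By Lemma 6.1(a) and (b), these terms total at most $4\varepsilon s\sqrt{\mathcal T}$.

### 7.3 Pairs containing one endpoint

By symmetry, the last two terms of (7.3) have the same total. We bound the one involving $g_u$.

**The idea.** A walk that never returns to $u$ uses exactly one edge at $u$. The sum over such walks is thus a linear statistic of the neighborhood of $u$. We want to apply Lemma 4.1 to it, but its coefficients are random. We therefore discard the walks that meet a sparse random set $A$, and condition on the graph outside $A\cup\{u\}$. This fixes the coefficients. The pairs joining $u$ to $A$ then serve as an unbiased sample of the pairs in $g_u$.

For $A\subseteq V\setminus\{u,v\}$, define
$$\ell(A)=\big(D_A^k-D_A^k[u]\big)_{uv},$$
the sum over walks that avoid $A$ and do not return to $u$. Then $f=\ell(\emptyset)+f[u]$. By Lemma 6.1(a), the terms $\langle g_u,f[u]\rangle$ total at most $3\varepsilon s\sqrt{\mathcal T}$.

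Let $A$ contain each vertex outside $\{u,v\}$ independently with probability $q$. Write $\ell_q=\mathbb E_A\ell(A)$ and $g_A=\sum_{b\in A}h_{ub}$. With $b$ ranging outside $\{u,v\}$,
$$\mathbb E_A\langle g_A,\ell(A)\rangle=q\sum_b\mathbb E_A\langle h_{ub},\ell(A\cup\{b\})\rangle .$$
Therefore
$$\langle g_u,\ell(\emptyset)\rangle=\underbrace{\langle g_u,\ell_0-\ell_q\rangle}_{\rm I}+\underbrace{\sum_b\mathbb E_A\langle h_{ub},\ell(A)-\ell(A\cup\{b\})\rangle}_{\rm II}+\underbrace{q^{-1}\mathbb E_A\langle g_A,\ell(A)\rangle}_{\rm III}.$$

To sum over $(u,v)$ we need a common random set. Let $A^*$ contain each vertex of $V$ independently with probability $q$. For every nonnegative $\Phi$,
$$\mathbb E_A\Phi(A)\le4\,\mathbb E_{A^*}\big[\Phi(A^*)\mathbf 1_{\{u,v\notin A^*\}}\big]. \tag{7.4}$$
The same holds with any density $t\le1/2$ in place of $q$.

**Term I.** Fix $G$ and $G'$. Let $L(t)$ be the array of the numbers $\ell_t$, indexed by $u\ne v$. Each walk contributes its weight times a power of $1-t$, so $L$ is a polynomial of degree less than $k$. For $0\le t\le1/2$, Jensen's inequality, (7.4) and Lemma 6.1(a) give
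$$|L(t)|^2\le4\cdot2(1+\varepsilon^2)\mathcal T(D)\le16\,\mathcal T(D).$$

Markov's inequality for the derivative of a polynomial extends to vector values, by pairing with a unit vector. On $[0,1/2]$ it gives $\max|L'|\le4k^2\max|L|$. Hence $|L(0)-L(q)|\le16k^2q\sqrt{\mathcal T(D)}$. The terms I total at most $(48/K)\,s\sqrt{\mathcal T}$.

**Term II.** We have
$$\ell(A)-\ell(A\cup\{b\})=\big(D_A^k[b]-D_A^k[u,b]\big)_{uv}.$$
By (7.4) and Lemma 6.1(a) and (b), the expected squares of these differences, summed over $u$, $v$ and $b$, are at most $24\varepsilon^2\mathcal T$. The terms II total at most $5\varepsilon s\sqrt{\mathcal T}$.

**Term III.** First,
$$\mathbb E_A\|g_A\|^2=q^2\|g_u\|^2+q(1-q)\sum_b\|h_{ub}\|^2\le10q\,s_{uv}^2 . \tag{7.5}$$

Fix $A$, and let $\mathcal F$ be the $\sigma$-field generated by $G'$ and $G-A-u$. For $b\in A$, the graph $G-u-b$ determines $G-A-u$. So $g_A$ is orthogonal to all $\mathcal F$-measurable functions, and
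$$\langle g_A,\ell(A)\rangle\le\|g_A\|\,\big(\mathbb E\operatorname{Var}(\ell(A)\mid\mathcal F)\big)^{1/2}.$$

Now
$$\ell(A)=\sum_{x\ne u}w_{ux}(X_{ux}-X'_{ux})\big(D_{A\cup\{u\}}^{k-1}\big)_{xv},$$
and everything here except the $X_{ux}$ is $\mathcal F$-measurable. Given $\mathcal F$, the unexposed edges of $G$ form a uniform subgraph with prescribed degrees. Its host consists of all pairs meeting $A\cup\{u\}$. Lemma 4.1 gives
$$\mathbb E\operatorname{Var}(\ell(A)\mid\mathcal F)\le4\,\mathbb E\sum_{x\ne u}w_{ux}^2X_{ux}\big(D_{A\cup\{u\}}^{k-1}\big)_{xv}^2 .$$

For $x,v\ne u$, the last matrix entry equals $(D_A^{k-1}-D_A^{k-1}[u])_{xv}$. Average over $A$, apply (7.4), and write $B=D_{A^*}$. The sum over $(u,v)$ is at most
$$32\,\mathbb E\sum_{u,x}w_{ux}^2X_{ux}\Big(|e_x^{\sf T}B^{k-1}|^2+|e_x^{\sf T}B^{k-1}[u]|^2\Big).$$
Use $\sum_uw_{ux}^2X_{ux}\le1/2$ on the first part, and $w_{ux}^2X_{ux}\le1/2$ on the second. By Lemma 6.1(a) and (c), the result is at most
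$$16\,\mathbb E\Big(\operatorname{tr}B^{2k-2}+\sum_u|B^{k-1}[u]|^2\Big)\le32\,\mathcal T/\Lambda^2 .$$
With (7.5), the terms III total at most
$$\frac{\sqrt{320}}{\Lambda\sqrt q}\,s\sqrt{\mathcal T}\le\frac{18}{\sqrt K}\,s\sqrt{\mathcal T}.$$

### 7.4 The conclusion

*Proof of Theorem 7.1.* Collecting the bounds on (7.3) gives
$$s^2\le\frac{s^2}{\sqrt2}+\eta\,s\sqrt{\mathcal T},\qquad\eta=20\varepsilon+\frac{96}K+\frac{36}{\sqrt K}.$$
Hence $s\le4\eta\sqrt{\mathcal T}$. By (7.2),
$$\mathbb E\operatorname{tr}D^{2k}\le(32\eta^2+K^{-2})\,\mathcal T .$$
The coefficient depends only on $K$ and tends to zero as $K$ grows. So (7.1) holds for a large absolute constant $K$. $\blacksquare$

*Proof of Theorem 1.1.* By Theorem 7.1 and Markov's inequality,
$$\mathbb P\big(\|W\|_{\rm op}>e\sqrt2\,Kk\rho\big)\le ne^{-2k}.$$
Take the least odd $k\ge3$ with $2k\ge\log n+t$. The first assertion is trivial if $\Delta=0$. Otherwise use $w_{uv}=1$ and $\rho^2=\Delta$. For the second, use $w_{uv}=(d(u)d(v))^{-1/2}$ and $\rho^2=1/\delta$. $\blacksquare$

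**What the proof rests on.** The recent inputs are **C1** and **C2**, and they are used only in Lemma 3.1. The other outside facts are classical: connectivity of the realization graph, the spectrum of the Johnson graph, the closure properties of stable polynomials, and textbook analysis.

## 8. What follows, and what does not

### 8.1 Eigenvalues, cuts and matrices

Write $e(S,T)=\mathbf 1_S^{\sf T}X\mathbf 1_T$ and $\operatorname{vol}S=\sum_{u\in S}d(u)$.

**Corollary 8.1.** *Let $d$ be graphical with $\delta\ge1$. With probability at least $1-1/n$, both of the following hold.*

*(a) The ordered eigenvalues of $X$ and of $\mathbb EX$ differ by at most $C\sqrt\Delta\log n$.*

*(b) For all $S,T\subseteq V$,*
$$|e(S,T)-\mathbb E\,e(S,T)|\le C\log n\,\sqrt{\operatorname{vol}S\operatorname{vol}T/\delta}.$$

*Proof.* Take $t=\log(2n)$ in both parts of Theorem 1.1. Part (a) is Weyl's inequality. For (b), test the normalized matrix on $\mathsf D^{1/2}\mathbf 1_S$ and $\mathsf D^{1/2}\mathbf 1_T$. $\blacksquare$

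**Corollary 8.2.** *Let $Y$ be uniform on a nonempty class of $m\times n$ zero-one matrices with prescribed row and column sums, all at most $\Delta$. For $t\ge0$, with probability at least $1-e^{-t}$,*
$$\|Y-\mathbb EY\|_{\rm op}\le C\sqrt\Delta\,(\log(m+n)+t).$$

*Proof.* Read each matrix as a bipartite graph and make one side a clique. This identifies the class with the realizations of a split degree sequence [2]. Apply Theorem 7.1 with weight one between the two sides and weight zero elsewhere, and finish as in the proof of Theorem 1.1. $\blacksquare$

### 8.2 Questions

**The logarithm.** For regular graphs the deviation is $O(\sqrt\Delta)$ [12, 21], so Theorem 1.1 is not sharp there. Does $\|X-\mathbb EX\|_{\rm op}=O(\sqrt\Delta)$ hold with high probability for every degree sequence?

**Gaussian tails.** Theorem 1.2(b) has the scale $\sqrt\mu$ of the Chernoff bound, but a weaker dependence on $t$. Is $C(\sqrt{t\mu}+t)$ always enough?

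**The mean.** Our bounds are centered at $\mathbb EX$, which the proof does not compute. How close is this matrix, for an arbitrary sequence, to the maximum-entropy matrix of [6]?

**The best constant.** For $d=(2,2,1,1)$, coefficients $\pm1$ on the four variable edges show that the constant in Theorem 1.2(a) is at least $4$. Is it exactly $4$?
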